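# Cluster categories of closed punctured surfaces: classification of objects and an intersection formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qiu and Zhou identified the string objects in the cluster category of a punctured surface *with non-empty boundary* with tagged curves. They showed that the shift is tagged rotation and that dim Ext¹ is an intersection number. We prove such a theorem for *closed* surfaces and for *all* objects. The indecomposables correspond to closed geodesics on a hyperbolic orbifold, each equipped with an indecomposable representation of its stabiliser.

## 1. Introduction

We work over $\mathbb C$ and write $\hom=\dim\operatorname{Hom}$. Let $\Sigma$ be a closed connected oriented surface with a finite set $\mathbb P\neq\emptyset$ of punctures, where $|\mathbb P|\ge5$ if $\Sigma$ is a sphere. Let $\mathcal C$ be the cluster category [Am] of Labardini-Fragoso's quiver with potential [LF], with arbitrary non-zero scalars.

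### Previous results

For surfaces with non-empty boundary, Qiu and Zhou [QZ, Theorem 1.1] proved the results quoted above, extending [BZ]. Amiot and Plamondon [AP] then described all indecomposables by orbifold curves. Geiß [Ge] computed the homomorphisms and $E$-invariants between all indecomposable modules. These works use gentle or skewed-gentle Jacobian algebras, which closed surfaces do not have.

For closed surfaces, the following is known.

- The Jacobian algebras are finite-dimensional [La] and tame [GLS].
- The Auslander–Reiten components are tubes of rank at most two [Va].
- Representations have been attached to simple tagged arcs [Do].
- The cluster-tilting objects have been determined [Yu].

Tameness is proved by degeneration, which does not identify the modules, and [GLS, §1.4] describes understanding them as a challenge. The four-punctured sphere, which we exclude, is understood through tubular algebras [BG, CFQZ]. For the other closed surfaces I know of no classification of the objects and no general intersection formula.

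### The new result

Regard the punctures as cone points of order two. Then $\Sigma=\Gamma\backslash\mathbb H$ for a cocompact Fuchsian group $\Gamma$. An *axis* is a geodesic line $\ell\subset\mathbb H$ with infinite stabiliser $\Gamma_\ell$. A *closed geodesic* $c$ is a $\Gamma$-orbit of axes, and $\Gamma_c$ is the stabiliser of one of them. There are two kinds.

- $\Gamma_c\cong\mathbb Z$, and $c$ is a closed curve missing the punctures.
- $\Gamma_c=\langle s,s'\rangle$ is infinite dihedral, and $c$ is a curve, possibly self-crossing, with both ends at punctures.

A *(curve) system* $\mathcal V$ is a $\Gamma$-equivariant family of finite-dimensional vector spaces $\mathcal V_\ell$, indexed by the axes and non-zero on finitely many orbits. The indecomposable systems are the pairs $(c,V)$, with $V$ an indecomposable representation of $\Gamma_c$.

A *tagged curve* is a pair $(c,\chi)$ with $\Gamma_c$ dihedral and $\chi$ a character. The values $\chi(s),\chi(s')$ are its tags, with $+1$ plain and $-1$ notched. Put $\overline{\mathcal V}_\ell=\mathcal V_\ell\otimes o_\ell$, where $o_\ell$ is the orientation line of $\ell$. On tagged curves this changes both tags, so it is the tagged rotation. Define

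$$
I(\mathcal V,\mathcal W)=\sum_{(\ell,\ell')}\hom_{\Gamma_\ell\cap\Gamma_{\ell'}}(\mathcal V_\ell,\overline{\mathcal W}_{\ell'})+\sum_\ell\Big(\hom_{\Gamma_\ell}(\mathcal V_\ell,\overline{\mathcal W}_\ell)+\hom_{\Gamma_\ell}(\mathcal W_\ell,\overline{\mathcal V}_\ell)\Big).\tag{1}
$$

The first sum is over orbits of ordered pairs of transversally crossing axes, and the second is over orbits of axes. The form $I$ is symmetric.

For tagged curves, (1) is Qiu and Zhou's rule. It counts interior crossings and pairs of differently tagged ends at a common puncture. Parallel ends of the same curve count only if the tags differ at both ends.

**Theorem.** *There is an additive bijection $\mathbf X$ from isomorphism classes of curve systems to isomorphism classes of objects of $\mathcal C$ with the following properties.*

1. *The $\mathbf X(c,V)$, with $V$ indecomposable, form a complete irredundant list of the indecomposable objects.*
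2. *$\mathbf X(\mathcal V)[1]\cong\mathbf X(\overline{\mathcal V})$.*
3. *$\dim\operatorname{Ext}^1_{\mathcal C}(\mathbf X(\mathcal V),\mathbf X(\mathcal W))=I(\mathcal V,\mathcal W)$ for all $\mathcal V,\mathcal W$.*
4. *For every ideal triangulation $T'$, viewed as a tagged triangulation, $\mathbf X(T')$ is cluster tilting, and its endomorphism algebra is the Jacobian algebra of $T'$.*

Thus the indecomposable modules over that Jacobian algebra are indexed by the pairs $(c,V)\notin T'$. Their dimension vectors are $\big(I((c,V),i)\big)_{i\in T'}$.

The proof has three steps.

1. Tameness forces each indecomposable to come from a small part of a large finite cover (§2).
2. There we can cut the surface open and use the theory with boundary (§3).
3. A rigidity lemma shows that the resulting curve does not depend on the cover or on the cut (§§4–5).

The orbifold viewpoint comes from [AP], and cutting is used as in [QZ]. Obtaining a grading from a torus of symmetries is a standard device in the theory of gradable modules begun by Gordon and Green. Formula (4) below is the box formula from Otal's work on geodesic currents.

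### Standard facts

**(F1)** A flip of ideal triangulations gives a mutation of quivers with potential [LF]. It therefore gives an equivalence of cluster categories taking one canonical cluster-tilting object to the corresponding mutation of the other [KY]. Ideal triangulations are connected by flips, and so are tagged triangulations if the boundary is non-empty [FST].

**(F2)** [Am; AIR, §4] Let $\bigoplus T_i$ be the canonical cluster-tilting object and $\Lambda$ the Jacobian algebra. Objects correspond additively to pairs $(M,P)$ of a $\Lambda$-module and a projective $\Lambda$-module, with $T_i=(0,P_i)$. The shift is $\tau$ on non-projective indecomposable modules, and sends $(P,0)\mapsto(0,P)\mapsto(\nu P,0)$. The number $E=\dim\operatorname{Ext}^1$ is

$$E((M,P),(N,P'))=\hom(M,\tau N)+\hom(N,\tau M)+\hom(P,N)+\hom(P',M).$$

For a minimal projective presentation $P^1\to P^0\to M$, we have

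$$\hom(N,\tau M)=\hom(M,N)-\hom(P^0,N)+\hom(P^1,N).\tag{2}$$

**(F3)** [AIR, IY] A basic rigid object with as many summands as $\bigoplus T_i$ is cluster tilting. After one summand is removed, there are exactly two complements.

**(F4)** Tagged arcs straighten uniquely to geodesics, and disjoint arcs stay disjoint. So tagged arcs are systems, and they are compatible exactly when $I=0$.

## 2. Modules and covers

Let $\mathbb P_0$ be empty if $\Sigma$ has positive genus, and a set of four punctures otherwise. Call the points of $\mathbb H$ over $\mathbb P\setminus\mathbb P_0$ *vertices*. Take their Delaunay tessellation, cut each centrally symmetric cell along a diameter, and subdivide equivariantly. This gives a $\Gamma$-invariant geodesic triangulation $T$ in which the points over $\mathbb P_0$ are midpoints of edges. Triangles have trivial stabilisers. Their angles are less than $\pi$, so $\Gamma$ never identifies two sides of one triangle.

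A *cover* is $\Sigma'=\Gamma'\backslash\mathbb H$, where $\Gamma'\le\Gamma$ has finite index and contains the half-turns about all vertices. An edge is *pending* in $\Sigma'$ if $\Gamma'$ contains the half-turn $\sigma$ about its midpoint.

The quotient of $\Gamma$ by the vertex half-turns is $\pi_1(\Sigma)$ or $\mathbb Z^2\rtimes\mathbb Z/2$. So there are two cases. Either $\Sigma'$ has positive genus and no pending edges, and we call it *unfolded*. Or it has four pending edges and an unfolded double cover.

We regard $T$ as a tagged triangulation of each cover. All tags at vertices are plain, and a pending edge gives two *pending arcs*, one for each tag at its midpoint. In the corresponding ideal triangulation it is a self-folded triangle.

Consider the quiver with a node for each edge of $T$ in $\mathbb H$ and an arrow for each corner. Fix $\Gamma$-invariant scalars $x_p\ne0$ at the vertices. Let $\operatorname{mod}\Lambda'$ be the category of nilpotent $\Gamma'$-equivariant representations, finite-dimensional at each node, that satisfy

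$$\alpha\beta+x_ps_pA_\gamma=0\quad\text{for every arrow }\gamma.$$

Here $\alpha\beta\gamma$ is the 3-cycle of a triangle, $p$ is the vertex of the corner $\gamma$, and $s_p$ is the half-turn about $p$. The path $A_\gamma$ completes $\gamma$ to a half-circle around $p$.

**Lemma 1.** *The algebra $\Lambda'$ is Labardini-Fragoso's Jacobian algebra of $(\Sigma',T)$. For $\Sigma'=\Sigma$, every choice of his scalars arises from suitable $x_p$.*

*Proof.* Pass to the quotient quiver and split each pending node using the idempotent $\varepsilon=(1+\sigma)/2$, which we assign to the plain tag. Then $\Lambda'$ is the Jacobian algebra of $W_\Delta+\sum x_pz_p(\sigma)$. Here $W_\Delta$ is the sum of the triangle cycles, and $z_p(\theta)$ is the cycle around $p$ with $\theta$ inserted at each pending edge.

After rescaling arrows, Labardini-Fragoso's unreduced potential is $W=W_\Delta+\sum y_pz_p$, with $z_p=z_p(\varepsilon)$ and $y_p\neq0$. If there are no pending edges, we are done.

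In general, give each arrow its angle as weight. Triangle cycles have weight less than $\pi$, and $z_p$ has weight $\pi$. Every cyclic word in the arrows and the $\varepsilon$'s is either a power of some $z_p$, or has the form $\alpha\beta u$ with $\alpha,\beta$ in one triangle. Substituting $\sigma=2\varepsilon-1$ turns our potential into $W$, with $y_p/x_p$ a power of 2, plus error terms $\lambda\alpha\beta u$ of weight $\pi$. We remove errors in order of increasing weight.

- For an error $\lambda z_p^k$ with $k\ge2$, write $z_p$ starting with $\gamma$, and let $\beta$ precede $\gamma$ in its triangle. Substitute $\gamma\mapsto v\gamma$ and $\beta\mapsto\beta v^{-1}$, where $v=1-\lambda y_p^{-1}z_p^{k-1}$. This fixes $W_\Delta$. It replaces the error by words of the same weight containing $\beta\gamma$, and by words of greater weight.
- For an error $\lambda\alpha\beta u$, substitute $\gamma\mapsto\gamma-\lambda u$. Since $u$ is heavier than $\gamma$, this creates only errors of greater weight.

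The weights form a discrete set, so the substitutions converge to a right equivalence. ∎

For a map of covers $f:\Sigma''\to\Sigma'$, restriction $f^*$ and induction $f_*$ act on systems and on modules. On modules they are exact and biadjoint. They preserve radicals, and hence minimal projective presentations.

By (2), $\hom(N,\tau f_*M)=\hom(f^*N,\tau M)$, and the same holds with $f_*$ and $f^*$ exchanged. A module is determined by the dimensions of the Hom spaces into it, so both functors commute with $\tau$. By (F2), they act on isomorphism classes of objects and commute with $[1]$. We also have

$$E(f_*X,Y)=E(X,f^*Y),\qquad I(f_*\mathcal V,\mathcal W)=I(\mathcal V,f^*\mathcal W),\tag{3}$$

where the second identity is Frobenius reciprocity.

The two operations act on the objects $T_i$ as they do on the arcs $i\in T$. In characteristic zero, $Y$ is a summand of $f_*f^*Y$. Also $X$ is a summand of $f^*f_*X$, which equals $\bigoplus_{g\in G}gX$ if $f$ is Galois with group $G$.

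**Lemma 2.** *Let $X$ be an indecomposable object on an unfolded cover $\Sigma'$. For every $n$, there is a cyclic cover $f$ of $\Sigma'$ of degree $n$ and an object $X'$ with $X=f_*X'$.*

*Proof.* This is clear for $X=T_i$, so let $X=M$ be a module.

We recall why $\Lambda'$ is tame. Give the arrows positive integer weights nearly proportional to their angles. Rescaling by these weights degenerates the relations to $\alpha\beta=0$. With long paths set to zero, these define a string algebra. An algebra with a tame degeneration is tame [CB, Theorem B].

Let $g\ge1$ be the genus of $\Sigma'$. Give the arrows degrees in $H_1(\Sigma';\mathbb Z)=\mathbb Z^{2g}$ so that the degree of each closed walk is its homology class. The relations are homogeneous, so the torus $\mathbb T=(\mathbb C^*)^{2g}$ acts on the module variety. It commutes with the base-change group $GL$.

Let $K$ be the stabiliser of $M$ in $GL\times\mathbb T$, and let $\mathbb T_M$ be its image in $\mathbb T$. The $(GL\times\mathbb T)$-orbit of $M$ has dimension

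$$\dim(GL\cdot M)+2g-\dim\mathbb T_M.$$

It is a union of $GL$-orbits of indecomposables, all of the same dimension. By tameness, its dimension is at most $\dim(GL\cdot M)+1$. Hence $\dim\mathbb T_M\ge2g-1\ge1$.

A maximal torus of $K$ maps onto the identity component of $\mathbb T_M$. So $K$ has a cocharacter with non-zero image $k\varphi$, where $\varphi:\mathbb Z^{2g}\to\mathbb Z$ is surjective. Its weight spaces grade $M$, with arrow degrees given by $k\varphi$. Since $M$ is indecomposable, all weights are congruent modulo $k$. Thus $M$ is graded for $\varphi$. Reducing degrees modulo $n$ gives the required module on the cover defined by $\varphi\bmod n$. ∎

## 3. Charts

The *support* of an object $X$ is the union of the arcs $i\in T$ such that $E(X,T_i)>0$ or $T_i$ is a summand of $X$. Define the support of a system in the same way, using $I$. Fix a constant $r$ such that the following hold on every cover.

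- The support of a system lies within distance $r$ of its geodesics. Every triangle meeting these geodesics lies within $r$ of the support.
- For an object $(M,P)$, the modules $P,P^0,P^1$ and their images under $\nu$ are supported within $r$ of its support.

Such an $r$ exists because the triangles and the Loewy length are the same on all covers.

A *slit* is a path of two edges with three distinct vertices, none of them on a pending edge. Let $R$ be a non-empty family of disjoint slits in $\Sigma'$. An object or system *avoids* $R$ if its support contains no edge of $R$. It is *far from* $R$ if its support has distance greater than $r$ from $R$.

Cutting along $R$ gives a connected marked surface $S$, with four marked points on each boundary component. A half-turn about a vertex prolongs each edge there in a straight line. So the preimage of $R$ in $\mathbb H$ is a union of full lines, which we call *walls*. A component $\Omega$ of their complement is convex. Its closure is the orbifold universal cover of $S$, with deck group $\Gamma_S$.

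By (1), a system avoids $R$ exactly when two conditions hold.

- Its axes other than walls meet walls only at vertices, and the half-turns there act trivially.
- Its part on the walls is a sum of edges of $R$, each notched at the free end of its slit and plain at the middle vertex.

A *line of $\Omega$* is either an axis contained in $\Omega$, or a *chord* joining two non-adjacent marked points. Intersecting with $\overline\Omega$ identifies the systems avoiding $R$ with the $\Gamma_S$-equivariant families on finitely many orbits of lines of $\Omega$. A notched edge of $R$ becomes the chord cutting off the free end of its slit.

In these terms, $I$ is given by (1) for $\Gamma_S$. Two lines cross when their ends interlace, and the second sum is over axes only. A system far from $R$ has no chords.

A *chart at $R$* is an additive bijection $X_R$, from systems avoiding $R$ to objects avoiding $R$, such that:

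- **(C1)** $X_R(i)=T_i$ for $i\in T\setminus R$;
- **(C2)** $E(X_R\mathcal V,X_R\mathcal W)=I(\mathcal V,\mathcal W)$;
- **(C3)** $X_R(\mathcal V)[1]=X_R(\overline{\mathcal V})$ whenever $\mathcal V$ is far from $R$.

Charts preserve supports. Hence a chart at $R$ restricts to a chart at any larger family.

The next proposition is essentially the known theory with boundary [QZ, AP, Ge]. We prove it in the form we need.

**Proposition 3.** *There is a chart at every $R$.*

*Proof.* Choose a triangulation $U$ of $S$ in which every puncture lies in a self-folded triangle. Its Jacobian algebra is skewed-gentle [QZ, §4.1].

The triangulation $U$ lifts to a triangulation of $\Omega$ by chords, whose dual graph is a tree. Replace each special idempotent $\varepsilon$ by the involution $\pm(2\varepsilon-1)$. This identifies modules with $\Gamma_S$-equivariant representations of the gentle quiver of the lifted triangulation.

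For a line $\ell$ that is not an edge of $U$, let $k_\ell$ be the string module on the edges crossed by $\ell$. Put

$$M(\mathcal V)=\Big(\bigoplus_{\ell\notin U}\mathcal V_\ell\otimes k_\ell,\ \bigoplus_{e\in U}\overline{\mathcal V}_e\otimes P_e\Big).$$

Choose the signs of the involutions so that each tagged arc of $U$ gives its own canonical summand.

*Bijectivity.* This is clear on the second components, so consider modules. For a torsion-free subgroup of finite index in $\Gamma_S$, bijectivity is the string and band classification [BR]. Every $\Gamma_S$-equivariant module is a summand of the module induced from its restriction, and hence of some $M(\mathcal V)$.

Since $\operatorname{End}(k_\ell)=\mathbb C$, the functor $N\mapsto(\operatorname{Hom}(k_\ell,N)/\mathrm{rad})_\ell$ recovers $\mathcal V$ from $M(\mathcal V)$. By the torsion-free case, it kills no non-zero module. So $M$ is injective and preserves indecomposability, and it is therefore bijective.

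*Shift.* Let $\rho$ move both ends of a chord one step along the boundary, and fix axes. We claim that $M(\mathcal V)[1]=M(\rho\overline{\mathcal V})$. On the summands where $\ell$ or $\rho\ell$ is an edge, this follows from (F2) and the definition of $M$.

The translate $\tau$ is computed from minimal projective presentations. So it commutes with induction from the stabiliser of $\ell$ and with tensoring by $\mathcal V_\ell$. It is also local: on a finite set of edges, $\tau k_\ell$ depends only on a finite part of $\ell$. The polygon case [CCS] therefore gives $\tau k_\ell=k_{\rho\ell}\otimes\chi$, for a character $\chi$ of the stabiliser.

If the stabiliser is $\mathbb Z$, then $\chi=1$, because band modules are fixed by $\tau$ [BR]. If a half-turn preserves a chord, it exchanges the two middle terms of the almost split sequence, so it has trace zero there. Hence $\chi$ takes the value $-1$ on it. By locality, the same holds for a half-turn preserving an axis. Thus $\chi=o_\ell$, which proves the claim.

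*Extensions.* Expand (F2) over orbits of pairs of lines. A homomorphism $k_\ell\to k_{\ell'}$ is a scalar on the common support, which is connected. So these Hom spaces have dimension at most one, and stabilisers act trivially on them.

Distinct lines cross only finitely many common edges, so we may truncate them and apply [CCS]. The four terms of (F2), computed without equivariance, then sum to 1 if the lines cross and to 0 otherwise. A chord contributes nothing with itself. An axis contributes both Hom terms with itself. Taking invariants gives $E(M\mathcal V,M\mathcal W)=I(\mathcal V,\mathcal W)$.

*Return to $T$.* By (F3) and (F4), $M$ sends tagged triangulations to cluster-tilting objects, and flips to mutations. Apply (F1) to a sequence of flips from $U$ to $T\setminus R$. We obtain a bijection satisfying (C1) and (C2) for the Jacobian algebra $\Lambda_S$ of $T\setminus R$.

This algebra is the quotient of $\Lambda'$ by the idempotents of $R$, so its pairs are the objects avoiding $R$. Its modules form a Serre subcategory of $\operatorname{mod}\Lambda'$. Hence (2) shows that $E$ is the same over both algebras. For objects far from $R$, the shifts also agree, by the choice of $r$. This gives (C3). ∎

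## 4. Rigidity of charts

In this section $R$ has at least two slits. A *bridge* is the system $[xy]$ of multiplicity one on the orbit of a chord $xy$ whose ends lie over different slits. The number $I(\mathcal V,[xy])$ is the sum of $\dim\mathcal V_\ell$ over the lines $\ell$ crossing $xy$.

Let $x_1,x_2,y_2,y_1$ be marked points in cyclic order, such that each $[x_iy_j]$ is a bridge. Suppose none of the four points is an end of a line of $\mathcal V$. Checking one line at a time gives

$$I(\mathcal V,[x_1y_2])+I(\mathcal V,[x_2y_1])-I(\mathcal V,[x_1y_1])-I(\mathcal V,[x_2y_2])=2\sum_\ell\dim\mathcal V_\ell,\tag{4}$$

where $\ell$ runs over the lines joining the interval $(x_1,x_2)$ to the interval $(y_2,y_1)$.

**Lemma 4.** *Fix two slits of $R$. Let $\mathcal V,\mathcal W$ be far from $R$, and suppose $I(\mathcal V,[xy])=I(\mathcal W,[xy])$ for all $x$ over the first slit and $y$ over the second. Then $\dim\mathcal V_\ell=\dim\mathcal W_\ell$ for every axis $\ell$. The same holds if the systems are defined on a further cover.*

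*Proof.* Let $\ell\subset\Omega$ be an axis of either system. Each side of $\ell$ contains a vertex lying in $\Omega$. The half-turn about that vertex preserves $\Omega$ and maps the other side of $\ell$ into this side. So we can choose $x_1,y_1$ on one side and $x_2,y_2$ on the other, over the prescribed slits.

Translate $y_1,y_2$ far along $\ell$. Only finitely many axes of the two systems cross $x_1x_2$, and distinct axes have no common endpoint. Hence the right side of (4) is eventually $2\dim\mathcal V_\ell$, and likewise for $\mathcal W$. ∎

Let $\mathcal K$ consist of the bridges and of those tagged arcs of $S$ that are compatible with all pending arcs of $T$.

**Lemma 5.** *Let $\psi$ be an injective map from $\mathcal K$ to the indecomposable systems avoiding $R$. If $\psi$ preserves $I$ and fixes each arc of $T\setminus R$, then it fixes every element of $\mathcal K$.*

*Proof.* Suppose $\psi$ fixes the arcs of a tagged triangulation containing the pending arcs. By (F3), applied in the cluster category of $S$, it also fixes the flip of each non-pending arc. Such triangulations are connected by these flips, by (F1) applied to $S$ with its self-folded triangles removed. So $\psi$ fixes all tagged arcs in $\mathcal K$.

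Write $a^\pm$ for the neighbours of a marked point $a$. The chord $a^-a^+$ gives a tagged arc in $\mathcal K$. Its intersection number with a system is the number of ends of that system at $a$. Hence $\psi$ sends each bridge to a bridge with the same ends in $S$.

Only finitely many bridges have a given intersection number with $T$. So $\psi$ permutes the bridges, with finite orbits.

Fix adjacent marked points $a$ and $b=a^+$ of $\Omega$, and an orbit $Y$ of marked points over another slit. The group $\Gamma_S$ acts freely on marked points. So there are permutations $\alpha,\beta$ of $Y$, with finite orbits, such that

$$\psi[ay]=[a\,\alpha(y)],\qquad\psi[by]=[b\,\beta(y)].$$

If a bridge $\delta$ has no end in the orbit of $a$ or $b$, then $I(\delta,[ay])=I(\delta,[by])$. The map $\psi$ permutes such bridges, so also $I(\delta,[a\,\alpha(y)])=I(\delta,[b\,\beta(y)])$.

Now apply (4) to the intervals $(a^-,b^+)$ and $(z^-,z^+)$, where $z\in Y$. For the system $[a\,\alpha(y)]$, the result is 2 if $z=\alpha(y)$ and 0 otherwise. The same holds for $[b\,\beta(y)]$, with $\beta$ in place of $\alpha$. Therefore $\alpha=\beta$.

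Order $Y$ linearly along the boundary circle, starting at $b$. The difference $I([az],[by])-I([az],[ay])$ is 1 if $z<y$ and 0 otherwise. So $\alpha$ preserves the order. An order-preserving permutation with finite orbits is the identity. ∎

In particular, **any two charts at $R$ agree on $\mathcal K$.**

**Lemma 6.** *Let $f:\Sigma''\to\Sigma'$ be Galois with group $G$. Let $X_R$ be a chart at $R$ and $X''$ a chart at $f^{-1}R$. Then $f_*X''(\delta'')=X_R(\delta)$ for every bridge $\delta$ of $S$ and every lift $\delta''$ of $\delta$.*

*Proof.* Let $\mathcal K''$ be the analogue of $\mathcal K$ on $\Sigma''$. For $g\in G$, the map $gX''g^{-1}$ is also a chart. So $X''$ is $G$-equivariant on $\mathcal K''$.

Every non-pending $\delta\in\mathcal K$ has both ends at vertices, so the stabiliser of its axis lies in $\Gamma''$. Thus $\delta=f_*\delta''$, where $\delta''\in\mathcal K''$ has a free $G$-orbit. Put $\psi(\delta)=X_R^{-1}f_*X''(\delta'')$, and let $\psi$ fix the pending arcs. For every $\delta\in\mathcal K$ we then have

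$$f^*X_R\psi(\delta)=X''(f^*\delta).\tag{5}$$

For non-pending $\delta$, the right side is a sum of pairwise non-isomorphic indecomposables that $G$ permutes transitively. The pull-back of any summand of $X_R\psi(\delta)$ is $G$-stable. So $\psi(\delta)$ is indecomposable.

By (5), $\psi$ is injective. By (3) and (5), it preserves $I$. It also fixes $T\setminus R$, so Lemma 5 applies. ∎

## 5. The geodesic of an object

Call an object *small* if it is far from some family of seven disjoint slits. Summands and pull-backs of small objects are small.

The *density* of an object is the proportion of triangles that have a side in its support. Pull-back preserves density. Balls of a given radius meet a bounded number of triangles, and there are at most four pending edges. Hence there is $\eta>0$ such that, on every cover, every non-zero object of density at most $2\eta$ is small.

For a small object $X=X_R(\mathcal V)$ that is far from $R$, put

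$$\mu_X(\ell)=\dim\mathcal V_\ell.$$

This does not depend on $R$ or on the chart. Indeed, by Lemmas 4 and 5, two charts give the same answer if both their families lie in one family of at least two slits far from $X$. Given arbitrary $R_1,R_2$, choose a slit in each. These two slits have at most six vertices, so one of the seven slits is disjoint from both. We compare the two charts through that slit.

For small $X$ and Galois $f$, Lemma 6 and (3) give $E(f^*X,X''\delta'')=E(X,X_R\delta)$ for all bridges $\delta$. Lemma 4 then gives $\mu_{f^*X}=\mu_X$, as functions on the axes in $\mathbb H$.

Now let $X$ be any object on a cover $\Sigma'$. Pull it back to an unfolded cover and apply Lemma 2 to each indecomposable summand. The total dimension of the lift does not depend on $n$, so the lift is small for large $n$. Hence, on some Galois cover of $\Sigma'$, the pull-back of $X$ is a sum of small objects.

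Define $\mu_X$ as the sum of their functions. Passing to a common cover and using Krull–Schmidt shows that it is well defined. It is additive and $\Gamma'$-invariant, and it vanishes only for $X=0$. For any map of covers $f:\Sigma''\to\Sigma'$,

$$\mu_{f^*X}=\mu_X,\qquad\mu_{f_*Y}=\sum_{g\in\Gamma'/\Gamma''}g\mu_Y.\tag{6}$$

The second identity is Mackey's formula on a sufficiently large Galois cover.

Say that $X$ *lies on* a closed geodesic $c$ if $\mu_X$ is supported on $c$. The support of $X$ is then within $r$ of $c$, since the corresponding statement holds for small objects.

Every indecomposable $X$ lies on exactly one closed geodesic. Indeed, $X$ is a summand of $f_*Y$ for some small indecomposable $Y$. The function $\mu_Y$ is supported on one orbit, and so is $\mu_X$ by (6).

**Proposition 7.** *Let $c$ be a closed geodesic on $\Sigma'$. There are a cover $f:\Sigma_1\to\Sigma'$, a lift $c_1$ of $c$ with the same stabiliser, and a family $R$ of slits in $\Sigma_1$ with the following properties.*

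1. *All objects lying on $c_1$ have density at most $\eta$, and all objects and systems on $c_1$ are far from $R$.*
2. *The map $V\mapsto f_*X_R(c_1,V)$ is an additive bijection from representations of $\Gamma'_c$ to objects lying on $c$.*

*Proof.* Choose an axis $\ell\in c$, and an unfolded cover $\Sigma^+$ of $\Sigma'$ of degree at most two, with group $\Gamma^+$. Let $K_n$ be the kernel of $\Gamma^+\to H_1(\Sigma^+;\mathbb Z/n)$. It is normal in $\Gamma'$, of index at least $n^2$.

The image of $\Gamma'_\ell\cap\Gamma^+$ in homology is cyclic, so $\Gamma_1=\Gamma'_\ell K_n$ has index at least $n/2$. Let $c_1$ be the $\Gamma_1$-orbit of $\ell$. Its length does not depend on $n$. So the first assertion holds for large $n$ and suitable $R$, and $X_R$ identifies the systems on $c_1$ with the objects lying on $c_1$.

For $Z$ lying on $c$, let $Z_1$ be the sum of those indecomposable summands of $f^*Z$ that lie on $c_1$. By (6), $Z\neq0$ implies $Z_1\ne0$.

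If $Y$ lies on $c_1$, then $\mu_{f_*Y}(\ell)=\mu_Y(\ell)$, because $\Gamma'_\ell\subset\Gamma_1$. Since $Y$ is a summand of $f^*f_*Y$, it follows that $(f_*Y)_1=Y$. Hence $f_*$ is injective on objects lying on $c_1$, and it preserves their indecomposability.

For surjectivity, let $Z$ be indecomposable and lie on $c$. Its restriction to $K_n$ splits into parts lying on the various lifts of $c$. The deck group permutes these parts transitively, so they induce isomorphic objects on $\Sigma'$. Therefore $Z$ is a summand of the object induced from the part on $K_n\ell$.

Inducing first to $\Gamma_1$, we see that $Z$ is a summand of $f_*Y$ for some $Y$ lying on $c_1$. By the previous paragraph, $Z$ is the image of an indecomposable summand of $Y$. ∎

## 6. Proof of the theorem

For each closed geodesic $c$ on $\Sigma$, choose data as in Proposition 7. Put

$$\mathbf X(c,V)=f_*X_R(c_1,V),$$

and extend additively. Proposition 7 shows that $\mathbf X$ is a bijection and proves **assertion 1**. **Assertion 2** follows from (C3), because $f_*$ commutes with the shift. By (C1), $\mathbf X(i)=T_i$ for $i\in T$.

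For assertion 3, say that an object $X$ *matches* a system $\mathcal V$ if

$$\mu_X(\ell)=\dim\mathcal V_\ell,\qquad E(X,T_i)=I(\mathcal V,i),\qquad E(X[1],T_i)=I(\overline{\mathcal V},i)$$

for all axes $\ell$ and all $i\in T$. By (C1)–(C3), a small object $X_R(\mathcal V)$ far from $R$ matches $\mathcal V$. By (3) and (6), both $f_*$ and $f^*$ preserve matching. In particular, $\mathbf X(\mathcal V)$ matches $\mathcal V$.

**Lemma 8.** *Suppose $X$ matches $\mathcal V$, $Y$ matches $\mathcal W$, and the two systems have no common axis. Then $E(X,Y)=I(\mathcal V,\mathcal W)$.*

*Proof.* We first show that $I(\mathcal V,\mathcal W)$ does not depend on the choice of matching systems. For a cone point $p$, with lift $\tilde p$ and half-turn $s$, put

$$t_{\mathcal V}(p)=\sum_{\ell\ni\tilde p}\operatorname{tr}(s\mid\mathcal V_\ell).$$

The stabiliser of a crossing pair has order two at a cone point, and is trivial elsewhere. As there is no common axis, (1) becomes

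$$I(\mathcal V,\mathcal W)=\sum_{(\ell,\ell')}\frac{\dim\mathcal V_\ell\,\dim\mathcal W_{\ell'}}{|\Gamma'_\ell\cap\Gamma'_{\ell'}|}-\frac12\sum_pt_{\mathcal V}(p)\,t_{\mathcal W}(p).$$

So it suffices to recover $t_{\mathcal V}$ from the matching data. We claim that, for a tagged curve $i$ with ends $p,q$ and tags $\chi_p,\chi_q$,

$$I(\overline{\mathcal V},i)-I(\mathcal V,i)=\chi_p\,t_{\mathcal V}(p)+\chi_q\,t_{\mathcal V}(q).\tag{7}$$

For the axes of $\mathcal V$ that cross the axis of $i$, this is immediate from (1). For the representation $V$ on the axis of $i$ itself, twist so that both tags are $+1$. Then

$$\hom(1,V)-\hom(V,o)=\dim(V^s\cap V^{s'})-\operatorname{codim}(V^s+V^{s'})=\tfrac12(\operatorname{tr}s+\operatorname{tr}s').$$

Dually, $\hom(V,1)-\hom(o,V)$ has the same value. Adding these proves (7).

Applied to a pair of pending arcs, (7) determines $t_{\mathcal V}$ at both of their ends. Applied to the three sides of a triangle, it then determines $t_{\mathcal V}$ at the three vertices. So we may replace $\mathcal V$ and $\mathcal W$ by any matching systems.

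By Proposition 7, $X$ is a sum of objects induced from objects of density at most $\eta$. Each of the latter matches the system given by its chart. Using (3), we may therefore pass to a cover and assume that $X$ has density at most $\eta$.

Now do the same for $Y$. Pull-back preserves the density of $X$, so we may assume that both densities are at most $\eta$. Then $X\oplus Y$ is small, and (C2) gives the result. ∎

Lemma 8 proves assertion 3 for systems on different geodesics. For two systems on the same geodesic $c$, write

$$\mathcal V=(c_1,V),\quad\mathcal W=(c_1,W),\quad X=X_R\mathcal V,\quad Y=X_R\mathcal W.$$

Decompose $f^*f_*Y=Y\oplus Y'$ and $f^*f_*\mathcal W=\mathcal W\oplus\mathcal W'$. Then $Y'$ matches $\mathcal W'$ by additivity, and $\mathcal W'$ has no axis in $c_1$. By (3), (C2) and Lemma 8,

$$E(f_*X,f_*Y)=E(X,Y)+E(X,Y')=I(\mathcal V,\mathcal W)+I(\mathcal V,\mathcal W')=I(f_*\mathcal V,f_*\mathcal W).$$

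This proves **assertion 3**.

By assertion 3, (F3) and (F4), $\mathbf X$ sends tagged triangulations to cluster-tilting objects and flips to mutations. It sends $T$ to the canonical cluster-tilting object. So (F1) gives **assertion 4**. ∎

**Remark.** The theorem recovers the known description of the rigid objects [Yu]. If $\mathbf X(c,V)$ is indecomposable and rigid, then $\hom(V,V\otimes o)=0$, so $\Gamma_c$ is dihedral. The operator $ss'-s's$ is a homomorphism $V\to V\otimes o$, so it vanishes and $V$ is a character. Formula (1) now says that $(c,V)$ is a tagged arc. Hence the cluster-tilting exchange graph is the graph of tagged triangulations.
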